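\documentclass[11pt,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\ek}{e_\kappa}
\newcommand{\lk}{\ln_\kappa}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Relativistic Corrections to Black Hole Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the density of states that an AdS black hole must have if its thermodynamics follows from Kaniadakis statistics. The results are necessary and sufficient conditions on the spectrum, and they replace an earlier proposal whose partition function diverges. For small $\kappa$, with no restriction on $\kappa$ times the entropy, a canonical entropy $\Sigma$ corresponds to the density $\ek(\Sigma)(2\pi)^{-n/2}D^{-1/2}(1+\kappa^2\Sigma^2)^{-n/4}$, where $n$ charges fluctuate and $D^{-1}=\det(-\nabla^2\Sigma)$. For fixed $\kappa$, the area law can be the canonical entropy at high temperature in $d$ dimensions if and only if $\kappa<1/(d-1)$. The correction is then no longer logarithmic: the microcanonical $\kappa$-entropy is an explicit fraction of the Bekenstein-Hawking entropy. We apply the results to BTZ and AdS-Schwarzschild black holes and to their rotating versions. For the rotating BTZ black hole the number of states depends on both horizons.
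\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Bekenstein-Hawking entropy $S_0$ receives logarithmic corrections from quantum effects \cite{kaul,carlip,sen} and from thermal fluctuations. We are concerned with the second kind. If the canonical entropy in Boltzmann-Gibbs (BG) statistics equals $S_0$, the density of states obeys \cite{das}
\begin{equation}
\ln\rho=S_0-\tfrac12\ln(2\pi T^2C)+\cdots, \label{bg}
\end{equation}
where $T$ is the Hawking temperature and $C$ the heat capacity. When $n$ charges fluctuate, $2\pi T^2C$ becomes $(2\pi)^nD_0$, with $D_0$ the determinant of their covariance matrix \cite{gmb,ghosh}. This includes the isothermal-isobaric ensemble, in which the cosmological constant acts as a pressure \cite{kastor}.

Kaniadakis statistics \cite{kan1,kan2} deforms BG statistics by a parameter $0<\kappa<1$ motivated by special relativity (see Appendix A). Kumar \cite{kumar} asked how it changes Eq.~(\ref{bg}). By inverting a $\kappa$-Laplace transform he obtained
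\begin{equation}
\ln\rho=S_0-\tfrac12\ln(T^2C)-\tfrac12\ln\left(1+\kappa^2M^2/T^2\right), \label{kumar}
\end{equation}
with one more term of the last kind for a fluctuating volume. At high temperature each such term contributes $-\ln S_0$. We know of no later calculation of this correction.

To pose the question one must say which function $\Sigma$ is the thermodynamic $\kappa$-entropy of the black hole. Two choices are in use:
\begin{equation}
\Sigma=\kappa^{-1}\sinh(\kappa S_0)\quad\text{(direct)},\qquad \Sigma=S_0\quad\text{(dual)}.
\end{equation}
The direct identification is that of \cite{moradpour,luciano,kumar}. The dual one is due to Abreu and Ananias Neto \cite{abreu}, following an idea of Bir\'o and Czinner \cite{biro}. We treat both, starting from the maximum entropy principle, and obtain three results.

First, a spectrum obeying Eq.~(\ref{kumar}) has an infinite $\kappa$-partition function. At fixed $\kappa$, no spectrum at all realizes the direct identification at high temperature.

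Second, for small $\kappa$ and large entropy, Eq.~(\ref{kumar}) must be replaced by
\begin{align}
\ln\rho&=S_0-\tfrac12\ln\left[(2\pi)^nD_0\right]+\tfrac12\ln\left(1-\kappa C\tanh\kappa S_0\right)&&\text{(direct)},\label{direct}\\
\ln\rho&=\frac{\arcsinh\kappa S_0}{\kappa}-\tfrac12\ln\left[(2\pi)^nD_0\right]-\frac n4\ln\left(1+\kappa^2S_0^2\right)&&\text{(dual)}.\label{dual}
\end{align}
Here $C$ is taken at fixed pressure and angular velocities. Equation~(\ref{direct}) requires a cutoff on the spectrum and $\kappa C\tanh\kappa S_0<1$. Equation~(\ref{dual}) holds for every value of $\kappa S_0$. Theorem~\ref{small} gives the precise meaning of both.

Third, at fixed $\kappa$ the dual identification is possible at high temperature exactly when $\kappa<1/(d-1)$. The microcanonical $\kappa$-entropy is then asymptotic to $\chi S_0$, with $\chi<1$ given in closed form.

Some ingredients are known. The maximizing distribution is due to Kaniadakis \cite{kan1}, and its Legendre structure is discussed in \cite{scarfone}. That power-law weights limit the growth of the spectrum was observed for Tsallis statistics in \cite{lutsko,ruseckas}. The leading count $\ek(S_0)$ in the dual case is the one postulated in \cite{abreu}. Our proofs use Karamata's theorems \cite{bgt} and the Gaussian-limit method developed for ordinary Laplace transforms in \cite{feigin,bkr}.

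Section II contains the general results. Section III applies them to black holes, and section IV concludes. Appendix A reviews $\kappa$-statistics and Appendix B proves Theorem~\ref{small}. We set $k_B=1$. The notation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ stays between two positive constants.

\section{Calculation of Microcanonical Entropy}

We first define the ensemble and decide when it exists. We then find the spectrum at fixed $\kappa$ and at small $\kappa$, and finally turn to volume fluctuations.

\subsection{The $\kappa$-Ensemble}

Let the fluctuating charges $X\in\mathbb R^n$ lie in a closed convex cone $\cK$ that contains no line. The conjugate variables $b$ lie in the set $\cK^+$ of vectors with $b\cdot X>0$ for all nonzero $X\in\cK$. In the canonical ensemble $X=E\ge0$ and $b=\beta>0$.

A \emph{spectrum} is a nonzero, locally finite, positive measure $\mu$ on $\cK$. It may count discrete levels or have a density $\rho$. A \emph{state} is a bounded function $p\geq0$, the probability per microstate, with $\int p\,d\mu=1$ and finite mean charges. The entropy and the Massieu function are
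\begin{equation}
S_\kappa[p]=\int p\,\lk(1/p)\,d\mu,\qquad \Phi(b)=\sup_p\left\{S_\kappa[p]-b\cdot\av{X}_p\right\}.
\end{equation}
The convex function $\Phi$ plays the role of $\ln Z$. To say that the canonical entropy is $\Sigma$ is to say that $\Phi$ agrees with the Legendre transform $\Phi_0$ of $\Sigma$. We write
\begin{equation}
L(t)=\sqrt{1+\kappa^2t^2}
\end{equation}
for the Lorentz factor. The following lemma is proved in Appendix A.

\begin{lemma}\label{maxent}
Let $I=\int(1+|X|)^{1-1/\kappa}d\mu$. If $I=\infty$, then $\Phi=+\infty$ on $\cK^+$. If $I<\infty$, the supremum is attained at $p_b=\ek(-t_b)$, where $t_b(X)$ solves
\begin{equation}
t_b-L(t_b)=\gamma+b\cdot X \label{tb}
\end{equation}
and the constant $\gamma$ is fixed uniquely by normalization. In this state
\begin{equation}
S_\kappa=\av{t_b},\qquad \Phi=\gamma+\av{L(t_b)}, \label{phi}
\end{equation}
and $-\av X$ is a subgradient of $\Phi$ at $b$.
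\end{lemma}

\begin{proposition}\label{growth}
In the canonical ensemble either $\Phi\equiv+\infty$, or the largest entropy at mean energy at most $U$ is $o(U^{1-\kappa})$ as $U\to\infty$. In the second case $\Phi(\beta)=o(\beta^{1-1/\kappa})$ as $\beta\to0$.
\end{proposition}

\begin{proof}
Suppose $I<\infty$. H\"older's inequality, applied separately to $E\le R$ and $E>R$, gives
\begin{equation*}
2\kappa S_\kappa\le\int p^{1-\kappa}d\mu\le\mu([0,R])^\kappa+(1+U)^{1-\kappa}\left[\int_{E>R}(1+E)^{1-1/\kappa}d\mu\right]^\kappa .
\end{equation*}
The bracket tends to zero as $R\to\infty$. So for every $\epsilon>0$ we have $S_\kappa\le C_\epsilon+\epsilon U^{1-\kappa}$. Subtracting $\beta U$ and maximizing over $U$ gives $\Phi\le C_\epsilon+c\,\epsilon^{1/\kappa}\beta^{1-1/\kappa}$, with $c$ independent of $\epsilon$. Both $\Phi$ and the largest entropy are bounded below in these limits, as one fixed state shows.
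\end{proof}

The function $\sinh(\kappa S_0)/\kappa$ grows faster than any power of the mass. By Proposition~\ref{growth} it is not the high-temperature canonical entropy of any spectrum.

The calculation in \cite{kumar} uses the weight $\ek(-\beta E)/Z_\kappa$, which differs from Eq.~(\ref{tb}) in where the normalization enters. This does not avoid the difficulty. The weight decays like $E^{-1/\kappa}$, so $Z_\kappa=\infty$ for the density (\ref{kumar}). Moreover, for every $\beta$,
\begin{equation}
\frac{d}{dE}\ln\left[e^{S_0}\ek(-\beta E)\right]=\frac1T-\frac{\beta}{L(\beta E)}>\frac1T-\frac1{\kappa E}.
\end{equation}
Even with a cutoff there is therefore no saddle with $\kappa M/T\ge1$. This is the range in which Eq.~(\ref{kumar}) produces its extra logarithm.

\subsection{Canonical Ensemble at Fixed $\kappa$}

Only the dual identification survives at fixed $\kappa$. A large AdS$_d$ black hole has, with $m=d-2$ and a constant $A>0$,
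\begin{equation}
\Phi_0\sim A\beta^{-m},\qquad S_0(E)\sim(m+1)\left[A(E/m)^m\right]^{1/(m+1)}. \label{scaling}
\end{equation}
Let $N(E)=\mu([0,E])$ be the number of states and put
\begin{equation}
\nu=\frac1{(m+1)\kappa},\qquad K=\frac{\Gamma(1/\kappa)}{\Gamma(\nu)}\left(\frac{2\kappa}{1-\kappa}\right)^{1/\kappa}\left(1-\frac1\nu\right)^{\nu}.
\end{equation}

\begin{theorem}\label{fixed}
Fix $m,A>0$ and $0<\kappa<1$. A spectrum satisfies $\Phi(\beta)\sim A\beta^{-m}$ as $\beta\to0$ if and only if $\kappa<1/(m+1)$ and
\begin{equation}
N(E)\sim\frac{KA^\nu}{\Gamma(m\nu+1)}\,E^{m\nu}\qquad(E\to\infty). \label{count}
\end{equation}
In that case the canonical entropy at mean energy $U$ is asymptotic to $S_0(U)$, and the microcanonical $\kappa$-entropy satisfies $\lk N(E)\sim\chi S_0(E)$, where
\begin{equation}
\chi=\frac{m^{m/(m+1)}}{m+1}\,\frac{[1-(m+1)\kappa]^{1/(m+1)}}{1-\kappa}\left[\frac{\Gamma(1/\kappa)}{\Gamma(\nu)\Gamma(m\nu+1)}\right]^\kappa<1. \label{chi}
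\end{equation}
\end{theorem}

\begin{proof}
We use Karamata's theorem for Stieltjes transforms \cite[Theorem 1.7.4]{bgt}. For $0<\sigma<q$ and $a>0$ it states that, as $\xi,E\to\infty$,
\begin{equation}
\int\frac{dN(E)}{(\xi+E)^{q}}\sim a\,\xi^{-\sigma}\quad\Longleftrightarrow\quad N(E)\sim\frac{a\,\Gamma(q)\,E^{q-\sigma}}{\Gamma(\sigma)\Gamma(q-\sigma+1)}. \label{karamata}
\end{equation}
Put $c=2\kappa/(1-\kappa)$, $g=1-1/\nu$ and $\xi=\gamma/\beta$. The multiplier $\gamma$ is continuous in $\beta$ and does not decrease as $\beta$ decreases. If $\gamma\to\infty$, Eq.~(\ref{tb}) gives, uniformly in $E\ge0$,
\begin{equation}
p_\beta\sim[c(\gamma+\beta E)]^{-1/\kappa},\qquad L(t_\beta)\sim\frac{\kappa}{1-\kappa}(\gamma+\beta E). \label{tail}
\end{equation}
Normalization then becomes
\begin{equation}
\int(\xi+E)^{-1/\kappa}\,dN(E)\sim(c\beta)^{1/\kappa}. \label{norm}
\end{equation}

Suppose $\Phi\sim A\beta^{-m}$. Proposition~\ref{growth} gives $m<1/\kappa-1$, that is, $g>0$. For $0<h<1$ the subgradient property gives
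\begin{equation*}
\Phi(\beta)-\Phi((1+h)\beta)\le h\beta U\le\Phi((1-h)\beta)-\Phi(\beta).
\end{equation*}
Letting $\beta\to0$ and then $h\to0$, we find $\beta U\sim m\Phi$. Hence $S_\kappa\sim(m+1)\Phi\sim S_0(U)$.

Since $\gamma$ is bounded below, $p_\beta$ is uniformly bounded. The identity $L(t_\beta)=\kappa t_\beta+p_\beta^{\kappa}$ and Eq.~(\ref{phi}) now yield
\begin{equation*}
\gamma=\Phi-\kappa S_\kappa+O(1)\sim gA\beta^{-m}.
\end{equation*}
Thus $\gamma\to\infty$, and $\xi\sim gA\beta^{-m-1}$ takes all large values. The right side of Eq.~(\ref{norm}) is asymptotic to $c^{1/\kappa}(gA)^\nu\xi^{-\nu}$. Equation~(\ref{karamata}) with $q=1/\kappa$ and $\sigma=\nu$ gives Eq.~(\ref{count}).

Conversely, assume $\nu>1$ and Eq.~(\ref{count}). Then $I<\infty$, because $m\nu<1/\kappa-1$. Also $\gamma\to\infty$ as $\beta\to0$, because $\mu$ has infinite mass. Equations~(\ref{karamata}) and (\ref{norm}) give $\gamma\sim gA\beta^{-m}$. Using Eq.~(\ref{karamata}) also with $q=1/\kappa-1$ and $\sigma=\nu-1$, we obtain from Eq.~(\ref{tail})
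\begin{equation*}
\av{L(t_\beta)}\sim\frac{\kappa\beta}{1-\kappa}\,\frac{\int(\xi+E)^{1-1/\kappa}dN}{\int(\xi+E)^{-1/\kappa}dN}\sim\frac{\gamma}{\nu-1}.
\end{equation*}
By Eq.~(\ref{phi}), $\Phi\sim\gamma/g\sim A\beta^{-m}$.

The value of $\chi$ follows from $\lk N\sim N^\kappa/2\kappa$ and Eq.~(\ref{scaling}). Finally, the uniform state on $[0,E]$ has entropy $\lk N(E)$ and mean energy asymptotic to $Em\nu/(m\nu+1)$. Its entropy cannot exceed the canonical entropy at that energy, so $\chi\le[m\nu/(m\nu+1)]^{m/(m+1)}<1$.
\end{proof}

No smoothness of the spectrum has been assumed. The result extends to several charges.

\begin{corollary}\label{multi}
Let $\phi>0$ be homogeneous of degree $-m$ on $\cK^+$. A spectrum satisfies $\Phi(\epsilon y)\sim\epsilon^{-m}\phi(y)$ as $\epsilon\to0$, for all $y\in\cK^+$, if and only if $\nu>1$ and
\begin{equation}
\int e^{-\epsilon y\cdot X}d\mu\sim K\epsilon^{-m\nu}\phi(y)^\nu\qquad\text{for all }y\in\cK^+. \label{laplace}
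\end{equation}
For $\nu>1$, such a spectrum exists if and only if $K\phi^\nu$ is the Laplace transform of a positive measure $\mu_\infty$ on $\cK$. Every such spectrum satisfies $\epsilon^{m\nu}\mu(\,\cdot\,/\epsilon)\to\mu_\infty$ vaguely.
\end{corollary}

\begin{proof}
By Lemma~\ref{maxent}, $\Phi(\epsilon y)$ depends only on the image of $\mu$ under $X\mapsto y\cdot X$. Apply Theorem~\ref{fixed} to this image with $A=\phi(y)$. Karamata's theorem for Laplace transforms \cite[Theorem 1.7.1]{bgt} says that $N(E)\sim aE^k/\Gamma(k+1)$ is equivalent to $\int e^{-\epsilon E}dN\sim a\epsilon^{-k}$. This gives Eq.~(\ref{laplace}).

Now multiply the rescaled measures by $e^{-y_0\cdot X}$ for a fixed $y_0\in\cK^+$. Their moment generating functions converge near the origin, so they converge weakly. This produces $\mu_\infty$. Conversely, $\mu=\mu_\infty$ satisfies Eq.~(\ref{laplace}).
\end{proof}

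\subsection{Small $\kappa$ and the Logarithmic Correction}

Consider a sequence of systems with $\kappa\to0$ and an entropy scale $\lambda\to\infty$. No relation between $\kappa$ and $\lambda$ is imposed. We measure each charge in units of its typical value and call the rescaled vector $x$. The cone $\cK$ and a closed ball $B\subset\cK$ are fixed along the sequence.

Assume that $\Sigma/\lambda$ converges in $C^3(B)$ to a function $s$ with
\begin{equation}
\nabla^2s<0,\qquad\nabla s\in\cK^+,\qquad s-x\cdot\nabla s>0\qquad\text{on }B. \label{hyp}
\end{equation}
These conditions express local stability, admissible temperature and potentials, and negative free energy. For $x_0\in B$ define
\begin{equation}
b=\nabla\Sigma(x_0),\qquad\Phi_0(b)=\Sigma(x_0)-b\cdot x_0,\qquad\tau_{x_0}(x)=\Phi_0(b)+b\cdot x .
\end{equation}
Thus $\tau_{x_0}$ is the tangent plane of $\Sigma$ at $x_0$. Put
\begin{equation}
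\ell=L(\lambda),\qquad\delta=\sqrt{\ell/\lambda}=(\kappa^2+\lambda^{-2})^{1/4}\to0,
\end{equation}
and
\begin{equation}
\rho_*=\frac{\ek(\Sigma)}{\sqrt{(2\pi)^nD}}\,\left(1+\kappa^2\Sigma^2\right)^{-n/4},\qquad D^{-1}=\det(-\nabla^2\Sigma). \label{rhostar}
\end{equation}
The number $\delta$ is the relative size of the fluctuations. Since $\rho_*$ transforms as a density under linear changes of the charges, Eq.~(\ref{rhostar}) can also be used in physical units.

\begin{theorem}\label{small}
The following statements are equivalent. All limits are uniform for $x_0$ in compact subsets of the interior of $B$.
\begin{enumerate}
\item[(i)] $\Phi(b)=\Phi_0(b)+o(\ell)$.
\item[(ii)] For every continuous, compactly supported $f$ and every $r>0$,
\begin{gather}
\delta^{-n}\int f\left(\frac{x-x_0}{\delta}\right)\frac{d\mu(x)}{\rho_*(x)}\to\int f(z)\,d^nz, \label{local}\\
\int_{|x-x_0|\ge r}(1+|x|)\,\ek(-\tau_{x_0}(x))\,d\mu(x)\to0. \label{far}
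\end{gather}
\end{enumerate}
They hold, for example, when $\mu$ has density $\rho_*$ on $B$ and vanishes elsewhere. If they hold and $\mu$ has a log-concave density $\rho$ on $B$, then $\rho(x_0)/\rho_*(x_0)\to1$.
\end{theorem}

The proof is in Appendix B. Statement (i) says that $\Sigma$ is the canonical entropy. For $\kappa\lambda\to0$ its error term is $o(1)$, which is the accuracy assumed in Eq.~(\ref{bg}). Equation~(\ref{local}) says that the density of states equals $\rho_*$ on average over every fluctuation cell, and Eq.~(\ref{far}) says that no distant part of the spectrum competes. Formulas for $\ln\rho$ are meant in this averaged sense. For log-concave densities they hold pointwise with error $o(1)$.

Setting $\Sigma=S_0$ in Eq.~(\ref{rhostar}) gives Eq.~(\ref{dual}). For the direct identification we have $\ek(\Sigma)=e^{S_0}$, $L(\Sigma)=\cosh\kappa S_0$ and
\begin{equation}
-\nabla^2\Sigma=\cosh(\kappa S_0)\left[-\nabla^2S_0-\kappa\tanh(\kappa S_0)\,\nabla S_0\,\nabla S_0^{\mathsf T}\right].
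\end{equation}
The heat capacity at fixed potentials is $C=\nabla S_0\cdot(-\nabla^2S_0)^{-1}\nabla S_0$, and $D_0^{-1}=\det(-\nabla^2S_0)$. The determinant formula for a rank-one perturbation gives
\begin{equation}
D^{-1}=D_0^{-1}\cosh^n(\kappa S_0)\left(1-\kappa C\tanh\kappa S_0\right).
\end{equation}
The powers of $\cosh\kappa S_0$ cancel in Eq.~(\ref{rhostar}), which leaves Eq.~(\ref{direct}).

The condition $\kappa C\tanh\kappa S_0<1$ is just the concavity of $\Sigma$, for a black hole that is stable in BG statistics. It is needed because a canonical entropy is always concave in the mean charges. In the direct case the growth $e^{S_0}$ must also stop at some higher energy, by Lemma~\ref{maxent}. As long as (i) holds, Eq.~(\ref{direct}) does not depend on how this happens.

\subsection{Isothermal-Isobaric Ensemble}

Here $X=(E,V)$ and $b=(\beta,\beta P)$. When Eq.~(\ref{hyp}) holds, Theorem~\ref{small} applies with $n=2$. The relativistic term is then $\frac12\ln(1-\kappa C_P\tanh\kappa S_0)$ in the direct case and $-\frac12\ln(1+\kappa^2S_0^2)$ in the dual case. Neither splits into an energy term and a volume term.

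The static black holes of section III need separate treatment. For them $V$ and $E=M-PV$ are functions of the horizon radius alone. Hence $\nabla\Phi_0=-(E,V)$ moves along a curve and $D_0=\det\nabla^2\Phi_0=0$. No two-variable Gaussian formula applies, although one is used for these black holes in \cite{kumar}.

At fixed $P$, however, Eq.~(\ref{tb}) involves only the enthalpy $E+PV=M$. Theorems~\ref{fixed} and \ref{small} therefore apply with $n=1$ and $C=C_P$, and they count states by enthalpy. This is the $\kappa$-deformed version of the isoenthalpic-isobaric entropy of \cite{ghosh}.

\section{Application to Black Holes}

We work at high temperature, with $\lambda$ equal to $S_0$ at a reference mass. The AdS radius is $l$, and constants written as ``const'' do not depend on $\kappa$ or on the overall scale of the charges.

\subsection{BTZ Black Hole}

Without rotation,
\begin{equation}
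M=\frac{r_+^2}{8Gl^2},\qquad S_0=\frac{\pi r_+}{2G},\qquad T=\frac{r_+}{2\pi l^2},\qquad C=S_0 .
\end{equation}
Thus $m=1$ and $A=\pi^2l^2/2G$. In the dual case $s=\sqrt x$ satisfies Eq.~(\ref{hyp}). In the direct case, with $\kappa\lambda\to u$, we have $s=\sinh(u\sqrt x)/u$. If $u\tanh u<1$, this function is concave on $(0,1]$ and vanishes at $0$, so Eq.~(\ref{hyp}) holds near $x=1$. Theorem~\ref{small} gives
\begin{align}
\ln\rho&=S_0-\tfrac32\ln S_0+\tfrac12\ln(1-\kappa S_0\tanh\kappa S_0)+\text{const}&&\text{(direct)},\\
\ln\rho&=\ln\ek(S_0)-\tfrac32\ln S_0-\tfrac14\ln(1+\kappa^2S_0^2)+\text{const}&&\text{(dual)}.
\end{align}
The first formula holds for $\kappa S_0$ below the root $u\approx1.20$ of $u\tanh u=1$. In the second, the coefficient of $\ln S_0$ beside $\ln\ek(S_0)$ moves from $-3/2$ to $-2$ as $\kappa S_0$ grows. The value $-5/2$ found in \cite{kumar} occurs in neither case.

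At fixed $\kappa<1/2$, Theorem~\ref{fixed} and the duplication formula give
\begin{equation}
\lk N\sim\chi_{\rm BTZ}\,S_0,\qquad\chi_{\rm BTZ}=\frac{\sqrt{1-2\kappa}}{1-\kappa}\left[\frac{\Gamma(\nu+\frac12)}{2\sqrt\pi\,\Gamma(\nu+1)}\right]^\kappa,\qquad\nu=\frac1{2\kappa}.
\end{equation}
For example, $\chi_{\rm BTZ}=(4/27)^{1/4}$ at $\kappa=1/4$.

Now let the angular momentum fluctuate too. Put $E_\pm=(M\pm J/l)/2\ge0$, with conjugates $\beta_\pm=\beta(1\mp l\Omega)$. The entropies of the outer and inner horizons and the Massieu function are
\begin{equation}
S_0=\sqrt{2A}\left(\sqrt{E_+}+\sqrt{E_-}\right),\quad S_{\rm in}=\sqrt{2A}\left|\sqrt{E_+}-\sqrt{E_-}\right|,\quad\phi=\frac A2\left(\frac1{\beta_+}+\frac1{\beta_-}\right).
\end{equation}
At fixed $E_-/E_+$ we have $D_0\propto S_0^6$. The small-$\kappa$ correction in the dual case is therefore $-3\ln S_0-\frac12\ln(1+\kappa^2S_0^2)$.

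For fixed $\kappa$, Corollary~\ref{multi} requires the inverse Laplace transform of $\phi^\nu$. Define
\begin{equation}
W(E_+,E_-)=\frac1\pi\int_0^\pi\left|\sqrt{E_+}+e^{i\theta}\sqrt{E_-}\right|^{2\nu}d\theta .
\end{equation}
Let $z_\pm$ be independent circular complex Gaussian variables with $\av{|z_\pm|^2}=1/\beta_\pm$. Their squared moduli are exponentially distributed, their phases are uniform, and their sum is again Gaussian. Hence
\begin{equation}
\beta_+\beta_-\int\!\!\int e^{-\beta_+E_+-\beta_-E_-}\,W\,dE_+dE_-=\av{|z_++z_-|^{2\nu}}=\Gamma(\nu+1)\left(\frac1{\beta_+}+\frac1{\beta_-}\right)^\nu .
\end{equation}
We must check that $W$ is the distribution function of a positive measure. For $\zeta=E_-/E_+<1$, the binomial series and Parseval's identity give $W=E_+^\nu\,{}_2F_1(-\nu,-\nu;1;\zeta)$. Differentiating and applying Euler's transformation,
\begin{equation}
\partial_+\partial_-W=\nu^2(\nu-1)\,E_+^{\nu-2}(1-\zeta)^{2\nu-1}\,{}_2F_1(\nu,\nu+1;2;\zeta).
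\end{equation}
This is positive for $\nu>1$, and the region $\zeta>1$ follows by symmetry. There is no singular term on the diagonal, since $W$ is $C^2$ in the open quadrant for $\nu>1$. On the edges $W$ equals the increasing function $E_\pm^\nu$.

A suitable spectrum therefore exists for every $\kappa<1/2$. Let $N(E_+,E_-)$ count the states whose two charges are at most $E_+$ and $E_-$. Corollary~\ref{multi} gives $N\sim K(A/2)^\nu W/\Gamma(\nu+1)$, that is,
\begin{equation}
\lk N(E_+,E_-)\sim\chi_{\rm BTZ}\left[\frac2\pi\int_0^{\pi/2}\left(S_0^2\cos^2\theta+S_{\rm in}^2\sin^2\theta\right)^{1/2\kappa}d\theta\right]^\kappa . \label{cardy}
\end{equation}
This is the analogue of the Cardy formula at fixed $\kappa$. It tends to $S_0$ as $\kappa\to0$, but for $\kappa>0$ the inner horizon contributes at leading order. At $J=0$ it is smaller than the one-variable result, because states in a rectangle are being counted.

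\subsection{AdS-Schwarzschild Black Hole}

Let $\omega$ be the area of the unit $(d-2)$-sphere. Then
\begin{equation}
M=\frac{(d-2)\omega}{16\pi G}\,r_+^{d-3}\left(1+\frac{r_+^2}{l^2}\right),\qquad S_0=\frac{\omega r_+^{d-2}}{4G}.
\end{equation}
For $r_+\gg l$ we obtain Eq.~(\ref{scaling}) with
\begin{equation}
m=d-2,\qquad A=\frac{\omega}{4G(d-1)}\left(\frac{4\pi l^2}{d-1}\right)^{d-2},\qquad C\sim(d-2)S_0 .
\end{equation}
The conditions (\ref{hyp}) are checked as before, with $x^{(d-2)/(d-1)}$ in place of $\sqrt x$. For small $\kappa$ we find
\begin{align}
\ln\rho&=S_0-\frac{d\,\ln S_0}{2(d-2)}+\tfrac12\ln\left[1-(d-2)\kappa S_0\tanh\kappa S_0\right]+\text{const}&&\text{(direct)},\label{adsdirect}\\
\ln\rho&=\ln\ek(S_0)-\frac{d\,\ln S_0}{2(d-2)}-\tfrac14\ln(1+\kappa^2S_0^2)+\text{const}&&\text{(dual)}.\label{adsdual}
\end{align}
Equation~(\ref{adsdirect}) holds while the bracket stays away from zero, which for $d=4$ means $\kappa S_0$ below about $0.77$. For small $\kappa S_0$ its relativistic term is $-\frac12(d-2)\kappa^2S_0^2$, whereas Eq.~(\ref{kumar}) gives $-\frac12\left(\frac{d-2}{d-1}\right)^2\kappa^2S_0^2$. The two formulas thus differ already at the first order in $\kappa^2$.

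At fixed $\kappa$, Theorem~\ref{fixed} requires $\kappa<1/(d-1)$ and gives Eq.~(\ref{chi}) with $m=d-2$. The fraction $\chi$ vanishes as $\kappa$ approaches this bound.

The two theorems can be checked against each other. Theorem~\ref{fixed} and Stirling's formula give
\begin{equation}
\lim_{E\to\infty}\frac{N(E)}{\ek(S_0)}=\chi^{1/\kappa}=\sqrt{\frac{\kappa}{2\pi(d-2)}}\,\left[1+O(\kappa)\right].
\end{equation}
On the other hand, $\ln\ek(S_0)$ has slope $1/[T L(S_0)]$. Integrating the density (\ref{rhostar}) therefore gives $N/\ek(S_0)\approx\sqrt{L(S_0)/2\pi C}$, which has the same value for $\kappa S_0\gg1$.

Rotation can again be included. With $l=1$, the high-temperature Massieu function of Kerr-AdS$_d$ is \cite{bllm}
\begin{equation}
\phi=A\beta^{-(d-2)}\prod_{i=1}^{k}(1-\Omega_i^2)^{-1},\qquad k=\lfloor(d-1)/2\rfloor,
\end{equation}
and we take the cone $E\ge\sum_i|J_i|$. Put $\beta_{i\pm}=\beta(1\mp\Omega_i)$. For even $d$ we have $\phi=A\prod_i(\beta_{i+}\beta_{i-})^{-1}$. For odd $d$ the first factor is replaced by $\frac12(\beta_{1+}^{-1}+\beta_{1-}^{-1})$.

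Each $\beta_{i\pm}^{-\nu}$ is the Laplace transform of a positive measure on a ray. The BTZ factor was treated above. By convolution, $\phi^\nu$ is the transform of a positive measure whenever $\nu>1$. So $\kappa<1/(d-1)$ remains necessary and sufficient when all angular momenta fluctuate.

For $d=4$ the inversion is elementary. With $E_\pm=(M\pm J)/2$ we have $S_0\sim3(AE_+E_-)^{1/3}$ and $N(E_+,E_-)\sim K(AE_+E_-)^\nu/\Gamma(\nu+1)^2$. Therefore
\begin{equation}
\lk N(E_+,E_-)\sim\frac{(1-3\kappa)^{1/3}}{3(1-\kappa)}\left[\frac{\Gamma(3\nu)}{\Gamma(\nu)\Gamma(\nu+1)^2}\right]^\kappa S_0,\qquad\nu=\frac1{3\kappa}.
\end{equation}
In contrast with Eq.~(\ref{cardy}), the fraction does not depend on the spin.

\section{Conclusions}

We have characterized the spectra whose Kaniadakis thermodynamics is that of an AdS black hole. For small $\kappa$ the answer is Eq.~(\ref{rhostar}). Each fluctuating charge contributes the inverse square root of a Lorentz factor whose argument is the entropy. For fixed $\kappa$ there is a sharp bound $\kappa<1/(d-1)$, below which fluctuations change the coefficient of the area itself.

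These results also limit the use of $\kappa$-statistics. If the black hole has $e^{S_0}$ microstates, as the usual Cardy formula indicates, the ensemble needs a cutoff and describes only masses with $\kappa C\tanh\kappa S_0\le1$. To reach arbitrarily high temperature at fixed $\kappa$, the number of states must grow only as a power of the area. We have not treated the marginal point $\kappa C\tanh\kappa S_0=1$, where the Gaussian limit fails, or the terms subleading to Eq.~(\ref{count}).

\appendix

\section{Kaniadakis Statistics and the Maximizing State}

The deformed exponential and its inverse are \cite{kan1}
\begin{equation}
\ek(t)=\left[L(t)+\kappa t\right]^{1/\kappa}=\exp\left(\frac{\arcsinh\kappa t}{\kappa}\right),\qquad\lk y=\frac{y^\kappa-y^{-\kappa}}{2\kappa}.
\end{equation}
We use the elementary properties
\begin{equation}
\ek(t)\ek(-t)=1,\qquad\frac{d}{dt}\ln\ek(t)=\frac1{L(t)},\qquad L(t)=\kappa t+\ek(-t)^\kappa,\qquad|L'|\le\kappa, \label{props}
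\end{equation}
and $\ek(t)\sim(2\kappa t)^{1/\kappa}$ as $t\to\infty$.

\begin{proof}[Proof of Lemma~\ref{maxent}]
The map $t\mapsto t-L(t)$ has slope between $1-\kappa$ and $1+\kappa$, so it is an increasing bijection of the real line. The function $p\lk(1/p)$ is strictly concave, and its derivative at $p=\ek(-t)$ is $t-L(t)$. Hence, if $t-L(t)=u$,
\begin{equation}
p\lk(1/p)-up\le\ek(-t)L(t)\qquad(p\ge0), \label{young}
\end{equation}
with equality at $p=\ek(-t)$. The right side is positive and decreasing in $u$. As $u\to\infty$ it is of order $u^{1-1/\kappa}$, while $\ek(-t)\asymp u^{-1/\kappa}$. Note also that $b\cdot X\asymp|X|$ on $\cK$.

Let $I<\infty$ and $u=\gamma+b\cdot X$. Then $\int\ek(-t)\,d\mu$ is continuous in $(\gamma,b)$ and decreases strictly from $\infty$ to $0$ as $\gamma$ increases. This fixes $\gamma$. Integrating Eq.~(\ref{young}) shows that $p_b$ is optimal and gives Eq.~(\ref{phi}). Using $p_b$ as a trial state at $b'$ gives $\Phi(b')\ge\Phi(b)-(b'-b)\cdot\av X$.

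Let $I=\infty$ and restrict $\mu$ to $|X|\le R$. The optimal state of the restriction shows that
\begin{equation*}
\Phi\ge\gamma_R+\int_{|X|\le R}\ek(-t)L(t)\,d\mu,
\end{equation*}
where $\gamma_R$ does not decrease with $R$. Either $\gamma_R\to\infty$, or $\gamma_R$ is bounded and the integral diverges.
\end{proof}

\section{Proof of Theorem~\ref{small}}

All estimates are uniform for $x_0$ in a compact subset of the interior of $B$, and hold far enough along the sequence. The letters $c$ and $C$ denote positive constants. We abbreviate $\tau=\tau_{x_0}$ and put $w(x)=1+\kappa\lambda(1+|x|)$.

\emph{Preliminary estimates.} By Eq.~(\ref{hyp}), $\tau\asymp\lambda(1+|x|)$ on the whole cone. Hence $L(\tau)\asymp w\le C\ell(1+|x|)$, and $w/\tau\to0$ uniformly. From Eq.~(\ref{props}),
\begin{equation}
\ln\ek(t)-\ln\ek(t')=\int_{t'}^t\frac{du}{L(u)}. \label{diff}
\end{equation}
It follows that
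\begin{equation}
t=\tau+O(w)\quad\Longrightarrow\quad\ek(-t)\asymp\ek(-\tau)\quad\text{on }\cK. \label{compare}
\end{equation}
On $B$ we have $\Sigma\asymp\lambda$ and $\tau-\Sigma\asymp\lambda|x-x_0|^2$. With $z=(x-x_0)/\delta$, Eq.~(\ref{diff}) therefore gives
\begin{equation}
e^{-C|z|^2}\le\ek(-\tau)\,\ek(\Sigma)\le e^{-c|z|^2}\qquad(x\in B). \label{gauss}
\end{equation}
For bounded $z$, Taylor's formula gives more precisely
\begin{equation}
\ek(-\tau)\,\ek(\Sigma)=e^{-z\cdot Qz/2+o(1)},\qquad Q=-\frac{\delta^2\,\nabla^2\Sigma(x_0)}{L_0},\qquad L_0=L(\Sigma(x_0)). \label{taylor}
\end{equation}
The eigenvalues of $Q$ stay between two positive constants.

Let $\tilde\mu$ be the image of $\ek(-\Sigma)\,\mu|_B$ under $x\mapsto z$. For bounded $z$ we have $\rho_*\ek(-\Sigma)\sim\delta^{-n}\sqrt{\det Q/(2\pi)^n}$. So Eq.~(\ref{local}) is equivalent to
\begin{equation}
\tilde\mu-\sqrt{\det Q/(2\pi)^n}\;d^nz\to0\quad\text{vaguely}. \label{vague}
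\end{equation}

\emph{(i) implies (ii). Step 1: comparison of weights.} As a function of $b/\lambda$, the convex function $\Phi/\lambda$ is bounded on a neighbourhood of fixed size. Its subgradients are therefore bounded. Since $|x|\le C\,b\cdot x/\lambda$ on $\cK$, we get $\av{|x|}=O(1)$ in the state $p_b$.

Equations~(\ref{tb}) and (\ref{phi}) give
\begin{equation*}
t_b(x)=\Phi(b)+b\cdot x+L(t_b(x))-\av{L(t_b)} .
\end{equation*}
Equation~(\ref{tb}) also gives $|L(t_b(x))-L(t_b(x'))|\le\frac{\kappa}{1-\kappa}|b\cdot(x-x')|$. Together with (i), these yield
\begin{equation}
|t_b(x)-\tau(x)|\le o(\ell)+C\kappa\lambda\int|x-x'|\,p_b(x')\,d\mu(x'). \label{key}
\end{equation}
The right side is $O(w)$. By Eq.~(\ref{compare}), $p_b\asymp\ek(-\tau)$, and so
\begin{equation}
\int(1+|x|)\,\ek(-\tau)\,d\mu=O(1). \label{bounded}
\end{equation}

\emph{Step 2: distant states.} Fix $r>0$ and a small $\eta>0$. Let $x_{i\pm}$ be the $2n$ points at which $\nabla\Sigma=b\mp\eta\lambda\hat e_i$, where $\hat e_i$ are the coordinate vectors. For small $\eta$ they lie in a compact subset of the interior of $B$. Since $\nabla\Phi_0(b)=-x_0$,
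\begin{equation*}
\tau(x)-\tau_{x_{i\pm}}(x)=\pm\eta\lambda(x-x_0)_i+O(\eta^2\lambda),
\end{equation*}
with an error independent of $x$. Choose $\eta$ small compared with $r$. For each $x$ with $|x-x_0|\ge r$, one of these differences is then at least $c\lambda(1+|x|)$. Between the two tangent planes $L\le C\ell(1+|x|)$, so Eq.~(\ref{diff}) gives
\begin{equation*}
\ek(-\tau(x))\le e^{-c/\delta^2}\sum_{i,\pm}\ek(-\tau_{x_{i\pm}}(x)).
\end{equation*}
Applying Eq.~(\ref{bounded}) at the points $x_{i\pm}$ proves Eq.~(\ref{far}).

As $r$ is arbitrary, $\av{|x-x_0|}\to0$. Because $\kappa\lambda\le\ell$, Eq.~(\ref{key}) improves to $t_b=\tau+o(\ell)$ for bounded $z$. By Eqs.~(\ref{diff}) and (\ref{taylor}),
\begin{equation}
p_b\,\ek(\Sigma)=e^{-z\cdot Qz/2+o(1)}\qquad(z\text{ bounded}). \label{pb}
\end{equation}

\emph{Step 3: identification of the limit.} Equation~(\ref{bounded}) and the lower bound in Eq.~(\ref{gauss}) hold at every base point. They show that $\ek(-\Sigma)\mu$ gives bounded mass to every ball of radius $\delta$ centred in a compact subset of the interior of $B$. Cover a small ball $|x-x_0|\le r$ by such balls. The upper bound in Eq.~(\ref{gauss}) then shows that the region $R\delta\le|x-x_0|\le r$ contributes $O(e^{-cR^2})$ to $\int\ek(-\tau)\,d\mu$.

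Take any sequence of base points in the compact set. Pass to a subsequence along which $Q$ converges and $\tilde\mu$ converges vaguely to a measure $\tilde\mu_\infty$. Fix $v\in\mathbb R^n$ and write the normalization of the optimal state at the base point $x_0+\delta v$. Equation~(\ref{pb}) and the two tail bounds allow us to pass to the limit:
\begin{equation*}
\int e^{-(z-v)\cdot Q(z-v)/2}\,d\tilde\mu_\infty(z)=1\qquad\text{for all }v .
\end{equation*}
Thus $e^{-z\cdot Qz/2}\tilde\mu_\infty$ is a probability measure whose moment generating function at $Qv$ is $e^{v\cdot Qv/2}$. It is the centred Gaussian with covariance $Q^{-1}$. Hence $\tilde\mu_\infty=\sqrt{\det Q/(2\pi)^n}\,d^nz$ for every subsequence, which proves Eq.~(\ref{vague}).

\emph{(ii) implies (i).} Equation~(\ref{far}) gives $I<\infty$. Equation~(\ref{vague}) gives the bounded-mass property of Step 3, and hence the same bound on the intermediate region.

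For a fixed real $h$, let $t^h$ solve Eq.~(\ref{tb}) with $\gamma$ replaced by $\Phi_0(b)+(h-1)L_0$. Then
\begin{equation*}
t^h-\tau=L(t^h)+(h-1)L_0 .
\end{equation*}
Since $|L'|\le\kappa$, this is $O(w)$ on $\cK$, and it equals $hL_0+o(\ell)$ for bounded $z$. Equations~(\ref{diff}), (\ref{compare}), (\ref{taylor}) and (\ref{vague}), with the tail bounds, give $\int\ek(-t^h)\,d\mu\to e^{-h}$. The integral is monotonic in $h$, so the true multiplier is
\begin{equation*}
\gamma=\Phi_0(b)-L_0+o(\ell).
\end{equation*}
It follows that $t_b=\tau+O(w)$ and $p_b\asymp\ek(-\tau)$. By Eq.~(\ref{far}), $\av{|x-x_0|}\to0$. Therefore
\begin{equation*}
|\av{L(t_b)}-L_0|\le\kappa\av{|t_b-\Sigma(x_0)|}\le C\kappa\lambda\av{|x-x_0|}+C\kappa\av w=o(\ell).
\end{equation*}
Equation~(\ref{phi}) now gives $\Phi=\Phi_0+o(\ell)$.

\emph{The last two assertions.} If $\mu$ has density $\rho_*$ on $B$ and vanishes elsewhere, Eq.~(\ref{local}) is immediate. By Eq.~(\ref{gauss}), the integral in Eq.~(\ref{far}) is $O(\delta^{-n}e^{-cr^2/\delta^2})$.

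Suppose finally that (ii) holds and $\rho$ is log-concave on $B$. The Hessian of $\ln\ek(\Sigma)$ is $O(\delta^{-2})$. So the density of $\tilde\mu$ becomes log-concave after multiplication by $e^{-C|z|^2}$. Restrict this product to $|z|\le1$, normalize it, and pass to a subsequence along which $Q$ converges.

Log-concave probability densities that converge in distribution to a density converge almost everywhere \cite[Proposition 2]{cule}. Their logarithms are concave, so here they converge at every interior point. At $z=0$, Eq.~(\ref{vague}) then gives $\rho(x_0)/\rho_*(x_0)\to1$. \qed

\section*{Data Availability}
The work is entirely analytic and involves no data.

\begin{thebibliography}{99}
\bibitem{kaul} R.~K.~Kaul and P.~Majumdar, Phys. Rev. Lett. \textbf{84}, 5255 (2000).
\bibitem{carlip} S.~Carlip, Class. Quantum Grav. \textbf{17}, 4175 (2000).
\bibitem{sen} A.~Sen, JHEP \textbf{04} (2013) 156.
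\bibitem{das} S.~Das, P.~Majumdar and R.~K.~Bhaduri, Class. Quantum Grav. \textbf{19}, 2355 (2002).
\bibitem{gmb} A.~Ghosh, S.~Mukherji and C.~Bhamidipati, \emph{Novel logarithmic corrections to black hole entropy}, arXiv:2104.05388.
\bibitem{ghosh} A.~Ghosh, \emph{Statistical ensembles and logarithmic corrections to black hole entropy}, arXiv:2307.00832.
\bibitem{kastor} D.~Kastor, S.~Ray and J.~Traschen, Class. Quantum Grav. \textbf{26}, 195011 (2009).
\bibitem{kan1} G.~Kaniadakis, Phys. Rev. E \textbf{66}, 056125 (2002).
\bibitem{kan2} G.~Kaniadakis, Phys. Rev. E \textbf{72}, 036108 (2005).
\bibitem{kumar} N.~Kumar, \emph{Relativistic correction to black hole entropy}, arXiv:2404.16909.
\bibitem{moradpour} H.~Moradpour, A.~H.~Ziaie and M.~Kord Zangeneh, Eur. Phys. J. C \textbf{80}, 732 (2020).
\bibitem{luciano} G.~G.~Luciano and E.~N.~Saridakis, \emph{$P$--$v$ criticalities, phase transitions and geometrothermodynamics of charged AdS black holes from Kaniadakis statistics}, arXiv:2308.12669.
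\bibitem{abreu} E.~M.~C.~Abreu and J.~Ananias Neto, EPL \textbf{133}, 49001 (2021).
\bibitem{biro} T.~S.~Bir\'o and V.~G.~Czinner, Phys. Lett. B \textbf{726}, 861 (2013).
\bibitem{scarfone} A.~M.~Scarfone and T.~Wada, Prog. Theor. Phys. Suppl. \textbf{162}, 45 (2006).
\bibitem{lutsko} J.~F.~Lutsko and J.~P.~Boon, EPL \textbf{95}, 20006 (2011).
\bibitem{ruseckas} J.~Ruseckas, \emph{Canonical ensemble in non-extensive statistical mechanics when $q>1$}, arXiv:1602.06122.
\bibitem{bgt} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation} (Cambridge University Press, 1987).
\bibitem{feigin} P.~D.~Feigin and E.~Yashchin, Z. Wahrsch. Verw. Gebiete \textbf{65}, 35 (1983).
\bibitem{bkr} A.~A.~Balkema, C.~Kl\"uppelberg and S.~I.~Resnick, Proc. London Math. Soc. \textbf{66}, 568 (1993).
\bibitem{bllm} S.~Bhattacharyya, S.~Lahiri, R.~Loganayagam and S.~Minwalla, \emph{Large rotating AdS black holes from fluid mechanics}, arXiv:0708.1770.
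\bibitem{cule} M.~Cule and R.~Samworth, Electron. J. Statist. \textbf{4}, 254 (2010).
\end{thebibliography}

\end{document}
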